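\documentclass[amssymb,amsmath,aps,prd,nofootinbib]{revtex4}

\begin{document}
\title{Exact dust fluids from the Wheeler-DeWitt equation in scalar field cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all analytic scalar-field potentials and all solutions of the Wheeler-DeWitt equation for which the Bohmian quantum correction is exactly a dust fluid. No symmetry is assumed, yet every such wavefunction is a Lie invariant solution. The universe is spatially flat, and the potential is either zero or one of two hyperbolic functions, for each of which the dust mass takes two discrete values. In a flat universe with nonzero potential no other fluid with $-1<w<1$ can occur. For a wide class of potentials, the exponential included, dust still arises asymptotically near the singularity.
\end{abstract}
\maketitle

Lie symmetries supply many of the closed-form wavefunctions of quantum cosmology \cite{and1}. In Bohmian mechanics \cite{bohm,pinto} each solution of the Wheeler-DeWitt (WdW) equation defines a quantum potential, which enters the field equations as an effective fluid \cite{zampeli}. Paliathanasis \cite{source} proposed that this fluid can be dust, with a density set by the frequency of the wavefunction, on the basis of asymptotic forms of invariant solutions for the exponential potential. More recently Badal, Sengupta and Bhattacharya \cite{badal} obtained a dust-like quantum density at the centre of a Gaussian packet, to leading adiabatic order. The exact classifications known to us concern a vanishing quantum potential \cite{makowski,john,maki}. The closest is that of Maki, Lin and Kohri \cite{maki}, who list the scalar potentials compatible with $|\Psi|=1$. In this work we solve the exact problem for a nonzero fluid, with no ansatz for the potential, the amplitude or the phase.

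We start from the action
\begin{equation}
I=\int d^{4}x\sqrt{-g}\left[\tfrac12\mathcal{R}-\tfrac12 g^{\mu\nu}\phi_{;\mu}\phi_{;\nu}-V(\phi)\right]
\end{equation}
on a Friedmann-Lema\^{\i}tre-Robertson-Walker spacetime with scale factor $a(t)$ and spatial curvature $K$. We set $8\pi G$, $\hbar$, the lapse and the comoving volume equal to one. The Lagrangian and the constraint are
\begin{gather}
\mathcal{L}=-3a\dot a^{2}+\tfrac12a^{3}\dot\phi^{2}-a^{3}V+3Ka,\\
\mathcal{H}\equiv-\frac{p_a^{2}}{12a}+\frac{p_\phi^{2}}{2a^{3}}+a^{3}V-3Ka=0 .
\end{gather}
With the Laplace-Beltrami ordering, as in \cite{source}, the WdW equation is
\begin{equation}
-\Delta\Psi+2\left(a^{3}V-3Ka\right)\Psi=0,\qquad
\Delta=a^{-3}\left[-\tfrac16(a\partial_a)^{2}+\partial_\phi^{2}\right].\label{wdw}
\end{equation}

For $\Psi=Ae^{iS}$ the Bohmian trajectories are defined by $p_a=S_a$, $p_\phi=S_\phi$. They obey $\mathcal{H}+Q=0$, where $Q=-\Delta A/(2A)$. The quantum potential $Q$ contributes a density $\rho_Q=Q/a^{3}$ and a pressure $\Pi_Q=-Q_a/(3a^{2})$, and it exerts a force $-Q_\phi/a^{3}$ on the scalar field. It is therefore a minimally coupled perfect fluid with constant equation of state $\Pi_Q=w\rho_Q$ on a region of minisuperspace precisely when
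\begin{equation}
Q=m\,a^{-3w},\qquad m=\text{const}\neq0 ,\label{fluid}
\end{equation}
in that region. Dust is the case $w=0$, and $m$ is then its mass. We take $-1<w<1$ throughout.

The factor $a^{-3}$ in $\Delta$ can be removed from the WdW equation by multiplication, but it must be kept in $Q$. For $V=V_0e^{-\lambda\phi}$ the amplitudes of \cite{source} depend only on $\zeta=\phi-(6/\lambda)\ln a$, so that
\begin{equation}
Q=\frac{6-\lambda^{2}}{2\lambda^{2}a^{3}}\,\frac{A''(\zeta)}{A(\zeta)} .
\end{equation}
A constant value of $A''/A$, which was read there as dust, thus gives a stiff fluid, $\rho_Q\propto a^{-6}$. A stiff term was found from a similar amplitude in \cite{ftb}. Dust requires different wavefunctions.

Let $\gamma=\sqrt{3/8}$ and introduce the coordinates
\begin{equation}
u=re^{\theta},\qquad v=re^{-\theta},\qquad r=\frac{2a^{3(1-w)/2}}{\sqrt3\,(1-w)},\qquad\theta=(1-w)\gamma\phi ,
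\end{equation}
together with $T=(u+v)/\sqrt2$ and $X=(u-v)/\sqrt2$. A shift of $\phi$ is a Lorentz boost of $(T,X)$. Since $\Delta=-2a^{-3w}\partial_u\partial_v$, equations (\ref{wdw}) and (\ref{fluid}) become
\begin{equation}
\Psi_{uv}+P\Psi=0,\qquad A_{uv}=mA,\qquad P=a^{3+3w}V-3Ka^{1+3w},\label{null}
\end{equation}
where $2\partial_u\partial_v=\partial_T^{2}-\partial_X^{2}$.

When $P$ is independent of $X$ or of $T$, the WdW equation admits the Lie symmetry $\partial_X+\mu\Psi\partial_\Psi$ or $\partial_T+\mu\Psi\partial_\Psi$. We list three families of invariant solutions, all with $K=0$ and with a real frequency $k\neq0$. For $V=0$ and any $w$,
\begin{equation}
\Psi=e^{-ikT}\cos(kX+\vartheta),\quad m=\frac{k^{2}}{2},\qquad\text{or}\qquad
\Psi=e^{-ikX}\cos(kT+\vartheta),\quad m=-\frac{k^{2}}{2},\label{solA}
\end{equation}
with $\vartheta$ a real constant. For $w=0$ and $\omega>0$,
\begin{align}
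V&=\tfrac43\omega^{2}\cosh^{2}\gamma\phi, & \Psi&=T^{j}e^{-i\omega T^{2}/2+(1-i)kX}, & m&=-\frac{k^{2}}{2},\label{solB}\\
V&=-\tfrac43\omega^{2}\sinh^{2}\gamma\phi, & \Psi&=X^{j}e^{-i\omega X^{2}/2+(1-i)kT}, & m&=\frac{k^{2}}{2},\label{solC}
\end{align}
in which
\begin{equation}
k^{2}=\left(j+\tfrac12\right)\omega,\qquad j=0\ \text{or}\ 1 .\label{levels}
\end{equation}

To verify (\ref{solB}), note that $2P=\omega^{2}T^{2}$. The function $T^{j}e^{-i\omega T^{2}/2}$ is an eigenfunction of $\partial_T^{2}+\omega^{2}T^{2}$ with eigenvalue $-i(2j+1)\omega=(1-i)^{2}k^{2}$, and the amplitude $T^{j}e^{kX}$ gives $m=-k^{2}/2$. Exchanging $T$ and $X$ gives (\ref{solC}). These potentials are familiar from the Noether symmetry approach \cite{deritis}, and the wavefunctions are elementary cases of parabolic cylinder solutions like those of \cite{basilakos}. What matters here is that the complex eigenvalue $\mu=(1-i)k$ makes $Q$ exactly constant. For instance, the trajectories of (\ref{solC}) with $k>0$ are $T=kt$, $X=X_0e^{-\omega t}$, so that
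\begin{equation}
a^{3}=\tfrac38\left(k^{2}t^{2}-X_0^{2}e^{-2\omega t}\right).
\end{equation}
They all tend to the Einstein-de Sitter universe, although the action contains no dust.

Our main result is that the list is complete.

\medskip
\emph{Let $V$ be real analytic on an interval. Let either $w=0$ with $K$ arbitrary, or $K=0$ with $-1<w<1$. Suppose that a smooth, nonvanishing solution of (\ref{wdw}) satisfies (\ref{fluid}) on a nonempty connected open set, however small. Then $K=0$, and the pair $(V,\Psi)$ is one of (\ref{solA})--(\ref{solC}), up to a shift of $\phi$, complex conjugation and a constant factor in $\Psi$.}
\medskip

For the proof we first close the equations into a finite system. From it we show that the gradient of $S$ is algebraic in powers of the scale factor. This allows a formal expansion at large $a$, even though $\Psi$ is known only locally, and the expansion forces the symmetry.

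Put $p=S_u$, $q=S_v$, $h=\ln A$, $\xi=h_u$, $\eta=h_v$ and $F=P+m$. Then (\ref{null}) reads
\begin{equation}
pq=F,\qquad p_v=q_u,\qquad\xi_v=\eta_u,\qquad q\xi+p\eta=-p_v,\qquad\xi\eta=m-\xi_v .\label{sys}
\end{equation}
The terms of $F$ carry different powers of $a$, so $F$ does not vanish identically, and we work near a point where $F\neq0$. Define
\begin{gather}
D=\frac{\partial_u}{p}+\frac{\partial_v}{q},\qquad E=\frac{\partial_u}{p}-\frac{\partial_v}{q},\qquad x=Dh,\qquad y=Eh,\qquad z=Ex,\\
f=\ln|F|,\qquad G=\frac{f_{uv}}{F},\qquad N=G+\frac{4m}{F},\qquad L=4N-2G .
\end{gather}
The fourth equation of (\ref{sys}) says that $p_v=q_u=-xF$. With $pq=F$ this gives
\begin{equation}
Dp=f_u,\qquad Dq=f_v,\qquad Ep=f_u+2xp,\qquad[D,E]=2xE .\label{Dp}
\end{equation}
The identity $f_{uv}=(p_v/p)_u+(q_u/q)_v=-(xq)_u-(xp)_v$ yields the first of the equations
\begin{equation}
Dx=2x^{2}-G,\qquad Dy=z+2xy,\qquad Dz=6xz-EG .\label{Dxyz}
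\end{equation}
The other two follow by applying $[D,E]$ to $h$ and to $x$.

Since $\xi=p(x+y)/2$ and $\eta=q(x-y)/2$, the last equation of (\ref{sys}) is $Dx-Ey-x^{2}-y^{2}=4m/F$, that is,
\begin{equation}
Ey=x^{2}-y^{2}-N .\label{Ey}
\end{equation}
Applying $[D,E]$ to $y$, and then to $z$, we obtain
\begin{align}
Ez+4yz&=W, & W&\equiv Lx-DN,\label{Ez}\\
10z^{2}-4y\,EG&=R, & R&\equiv DW-8xW+E^{2}G .\label{con}
\end{align}
Equations (\ref{Dp})--(\ref{Ez}) give all first derivatives of $p,x,y,z$ as analytic functions of $u,v,p,x,y,z$. Integration along $u$ and then along $v$ shows that the solution is analytic.

The case $V=0$, $K=0$ is now immediate. Here $F=m$, $G=0$ and $N=4$, so (\ref{con}) is $10z^{2}=-96x^{2}$. As $x$ and $z$ are real, $x=0$, and $p,q$ are constant by (\ref{Dp}). After a boost $S=-kT$ or $S=-kX$, according to the sign of $m$. The condition $x=0$ says that $A$ depends only on the other coordinate, and $A_{uv}=mA$ gives (\ref{solA}).

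In all remaining cases $F$ is a finite sum of powers of $r$, with coefficients depending on $\theta$, and its highest term $F_0$ has degree $n>0$. We have $n=2(1+w)/(1-w)$ if $V\not\equiv0$, and $n=2/3$ if $V\equiv0$, $K\neq0$. Write $\nu=n/2+1$. Let $\mathcal{M}$ be the field of germs of complex meromorphic functions of $\theta$, and let $\mathbb{F}$ be the field generated by $\mathcal{M}$ and the real powers of $r$.

We use two algebraic facts. First, let $\mathcal{C}$ be an algebraically closed field of characteristic zero. Consider the formal series $\sum c_sr^{s}$, with $c_s\in\mathcal{C}$ and $s$ real, in which every nonempty set of exponents has a greatest element. These series form an algebraically closed field \cite{maclane}. Second, in characteristic zero a derivation extends uniquely to an algebraic extension. Hence every algebraic extension of $\mathbb{F}$ embeds in the series over the algebraic closure $\overline{\mathcal{M}}$, and all differential identities are preserved. No convergence is involved. We write $\deg$ for the highest exponent, with $\deg0=-\infty$. The derivatives $\partial_u,\partial_v$ lower it by at least one, so
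\begin{equation}
\deg G\leq-2\nu,\qquad\deg N=\deg L=-n .
\end{equation}
In particular $L\neq0$.

We begin by proving that $x$ is algebraic over $\mathbb{F}(p)$. By (\ref{Dp}), $D$ maps $\mathbb{F}(p)$ to itself, and $R$ is a quadratic polynomial in $x$ over $\mathbb{F}(p)$ with leading term $-6Lx^{2}$. Since $EG\in\mathbb{F}(p)$, we can choose $\tau\in\mathbb{F}(p)$ with $DEG=\tau EG$. The operator $D-2x-\tau$ eliminates $y$ from (\ref{con}):
\begin{equation}
(100x-10\tau)z^{2}-24z\,EG=DR-(2x+\tau)R=-12Lx^{3}+\dots,
\end{equation}
where the dots denote lower powers of $x$. Suppose that $x$ is transcendental over $\mathbb{F}(p)$. Then $z$ is algebraic over $\mathbb{F}(p,x)$, and its expansion in descending powers of $x$ must be $z=cx+\dots$, with $c\neq0$ algebraic over $\mathbb{F}(p)$. The first equation of (\ref{Dxyz}) gives $Dz=2cx^{2}+\dots$, while the third gives $Dz=6cx^{2}+\dots$. This is a contradiction. Thus $x$ is algebraic, and differentiation of its minimal polynomial shows that $z\in\mathbb{F}(p,x)$.

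Next we prove that $p$ is algebraic over $\mathbb{F}$. Suppose it is not, and write $p=r^{n/2}b$ with $b$ transcendental. Expand the elements of $\mathbb{F}(p,x)$ in powers of $r$, with coefficients in $\overline{\mathcal{M}(b)}$. Both $p$ and $q$ have degree $n/2$, and $\deg Db\leq-\nu$ by (\ref{Dp}). Hence $D$ lowers degrees by at least $\nu$, and $Dx=2x^{2}-G$ forces $\deg x\leq-\nu$. Then (\ref{Dp}) gives $\deg Eb\leq-\nu$. Therefore $E$ also lowers degrees by at least $\nu$, and $\deg z\leq-2\nu$.

If $z=0$, then $W=0$ by (\ref{Ez}). If $z\neq0$, then (\ref{Ez}) places $y$ in $\mathbb{F}(p,x)$, and (\ref{Ey}) forces $\deg y\leq-n/2$. In both cases $\deg W\leq-n-\nu-1$. On the other hand,
\begin{equation}
W=\frac{16m}{F}\left(x+\tfrac14Df\right)+2Gx-DG ,
\end{equation}
so $\deg(x+\tfrac14Df)<-\nu$. Substitution in $Dx=2x^{2}-G$ shows that
\begin{equation}
D^{2}f+\tfrac12(Df)^{2}-4G=\frac{f_{uu}-\frac12f_u^{2}}{p^{2}}-2\,\frac{f_{uv}-\frac12f_uf_v}{F}+\frac{f_{vv}-\frac12f_v^{2}}{q^{2}}
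\end{equation}
has degree less than $-2\nu$. The three terms on the right are proportional to $b^{-2}$, $1$ and $b^{2}$, so each vanishes separately in degree $-2\nu$. This says that all second derivatives of $F_0^{-1/2}$ vanish, which is impossible for a homogeneous function of negative degree. Hence $p$ is algebraic over $\mathbb{F}$, and so are $q$, $x$ and $z$.

The argument used only that the unknowns lie in a differential field containing $\mathbb{F}$. It therefore applies to a solution which depends analytically on a parameter $s$, with $F$ fixed. Since $\partial_s$ annihilates $\mathbb{F}$, it annihilates every element algebraic over $\mathbb{F}$. We conclude that
\begin{equation}
\partial_sp=\partial_sq=0\quad\text{in every analytic family of solutions with the same }F.\label{rigid}
\end{equation}

We now regard $p$ and $q$ as series over $\overline{\mathcal{M}}$. After exchanging $u$ and $v$ if necessary, $\deg p=n/2+\delta$ and $\deg q=n/2-\delta$ with $\delta\geq0$. Then $x=-q_u/F$ has degree at most $-\nu$. We also need series $\xi,\eta$ which satisfy (\ref{sys}). If $z\neq0$, then $y$ is algebraic by (\ref{Ez}), and the expansions of $h_u,h_v$ serve.

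If $z=0$, we construct a series for $y$ directly. The quantity $J=x^{2}-N$ has degree $-n$, and $W=0$ is equivalent to $DJ=4xJ$. For any series $\psi$ with $D\psi=2x\psi$ we have
\begin{equation}
DE\psi=4xE\psi,\qquad E\psi=\frac{2\psi_u}{p}-2x\psi,\qquad\deg E\psi\leq\deg\psi-\nu .
\end{equation}
Set $y^{(0)}=0$ and $y^{(i+1)}=(J-Ey^{(i)})^{1/2}$, choosing the same leading term at every step. Each iterate satisfies $Dy^{(i)}=2xy^{(i)}$, and the degree of $y^{(i+1)}-y^{(i)}$ drops by at least $\nu-n/2=1$ at each step. The formal limit solves $Dy=2xy$ and (\ref{Ey}). These two equations say that $\xi=p(x+y)/2$ and $\eta=q(x-y)/2$ satisfy (\ref{sys}).

Denote leading terms by the subscript $0$. If $\deg\xi_v\geq0$, then $\xi_v=\eta_u$ would give $\deg(\xi\eta)\geq2\deg\xi_v+2$, contrary to $\xi\eta=m-\xi_v$. Hence $\xi_0\eta_0=m$. The product of $q\xi$ and $p\eta$ then has degree $n$, while their sum $-q_u$ has degree less than $n/2$. It follows that
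\begin{equation}
\deg\xi=\delta,\qquad\deg\eta=-\delta,\qquad\xi_0\eta_0=m,\qquad q_0\xi_0+p_0\eta_0=0 .\label{lead}
\end{equation}

We distinguish $\delta>0$ from $\delta=0$. For $\delta>0$, the equations $p_v=q_u$ and $\xi_v=\eta_u$ show that $Z=\partial_v$ annihilates $p_0$ and $\xi_0$. By (\ref{lead}) it also annihilates $\eta_0$ and $q_0$.

For $\delta=0$, the terms $\xi_0,\eta_0$ depend only on $\theta$, and $\partial_v\xi_0=\partial_u\eta_0$ becomes $(u\xi_0-v\eta_0)\,\partial_\theta\xi_0=0$. If the first factor vanished, (\ref{lead}) would give $up_0+vq_0=0$. But $\partial_vp_0=\partial_uq_0$ and Euler's identity give $\partial_u(up_0+vq_0)=\nu p_0\neq0$. Thus $\xi_0$ and $\eta_0$ are constants. Differentiating the last relation of (\ref{lead}), we find that $Z=\eta_0\partial_u+\xi_0\partial_v$ annihilates $p_0$ and $q_0$.

In both cases a constant vector field $Z\neq0$ annihilates all four leading terms, and so $ZF_0=0$.

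The lower terms exclude spatial curvature. With $Y=\eta\partial_u+\xi\partial_v$, the derivatives of the last two equations of (\ref{sys}) are
\begin{equation}
Y\xi=-\xi_{uv},\quad Y\eta=-\eta_{uv},\quad Yp=-p_{uv}-q\xi_u-p\xi_v,\quad Yq=-q_{uv}-q\eta_u-p\eta_v .\label{Y}
\end{equation}
The leading part $Y_0$ of $Y$ is $Z$ if $\delta=0$, and $\xi_0Z$ if $\delta>0$. The series annihilated by some power of $Z$ form a ring $\mathcal{P}$. This ring is closed under $\partial_u$ and $\partial_v$, it contains the four leading terms and $1/\xi_0$, and it contains $\psi$ whenever it contains $Z\psi$.

Call the depth of a term the amount by which its degree lies below the leading degree of its series. The depths which occur are well ordered, so we may use induction on them. The first two equations of (\ref{Y}) express $Y_0$ of a term of $\xi$ or $\eta$ as a polynomial in terms of smaller depth and their derivatives. No other term of equal depth enters. Indeed, for $\delta=0$ the leading terms $\xi_0,\eta_0$ are constant, while for $\delta>0$ they are independent of $v$ and the products containing a $u$-derivative lie deeper by $2\delta$. Hence all terms of $\xi$ and $\eta$ belong to $\mathcal{P}$. The same induction in the last two equations of (\ref{Y}) places all terms of $p$ and $q$ in $\mathcal{P}$.

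Every homogeneous term of $F=pq$ is therefore a polynomial along the lines of direction $Z$. For $w=0$ the curvature term is proportional to $K(uv)^{1/3}$, and $(uv)^{1/3}$ has a branch point on a generic complex line of any given direction. Consequently $K=0$.

We are left with $F=F_0+m$ and $ZF=0$. As $F$ is real, we may take $Z$ real. The translates of $\Psi$ along $Z$ form an analytic family with the same $F$, so (\ref{rigid}) gives $Zp=Zq=0$. The vector $Z$ cannot be null. If, say, $Z=\partial_v$, then $x=-p_v/F=0$ and $z=G=0$, and (\ref{Ez}) reduces to $DN=0$, which would make $F$ constant. After a boost we thus have $Z=\partial_X$ or $Z=\partial_T$. The substitution $(T,X,P,m)\to(|X|,T,-P,-m)$ preserves (\ref{null}) away from $X=0$ and reduces the second case to the first.

For $Z=\partial_X$ we have, with real constants $k$ and $c\neq0$,
\begin{equation}
F=m+cT^{n},\qquad S=\sigma(T)-kX,\qquad\Sigma\equiv\sigma'^{2}=k^{2}+2m+2cT^{n}.
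\end{equation}
Here $x=-\sigma''/(2F)$ has degree $-\nu$ and so is not constant, and $z=kx'/F$. If $k\neq0$, then (\ref{Ez}) shows that $y$ depends only on $T$, whence $h=g(T)+\kappa X$ with $\kappa$ constant. If $k=0$, the equation $Dh=x$ shows that $h$ is the sum of $g(T)$ and a function of $X$. Put $\beta=\kappa k$ in the first case and $\beta=0$ in the second. The fourth equation of (\ref{sys}) is $\sigma''+2g'\sigma'+2\beta=0$, and the fifth requires $g''+g'^{2}$ to be a constant $C$, equal to $2m+\kappa^{2}$ when $k\neq0$. Eliminating $g$, we find
\begin{equation}
C=\frac{5\Sigma'^{2}}{16\Sigma^{2}}-\frac{\Sigma''}{4\Sigma}+\frac{\beta\Sigma'}{\sigma'^{3}}+\frac{\beta^{2}}{\Sigma}.\label{ode}
\end{equation}

This identity continues analytically in $\ln T$. If $k^{2}+2m\neq0$, then $\Sigma$ has a simple zero. The first term has a double pole there and the others are less singular, which is impossible. Hence $m=-k^{2}/2$, and in particular $k\neq0$. Now $\sigma'=-\omega T^{n/2}$, where we may take $\omega>0$ after complex conjugation, and (\ref{ode}) becomes
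\begin{equation}
C=\frac{n(n+4)}{16}\,T^{-2}-\frac{n\beta}{\omega}\,T^{-n/2-1}+\frac{\beta^{2}}{\omega^{2}}\,T^{-n}.
\end{equation}
The first term can cancel only if $n=2$, that is, $w=0$. Then $C=0$ and $\beta/\omega=j+\frac12$ with $j=0$ or $1$. From $C=0$ and $\beta>0$ we get $\kappa=k$, which gives (\ref{levels}) and $g'=j/T$. This is solution (\ref{solB}), and the case $Z=\partial_T$ gives (\ref{solC}). The formulas extend over the connected domain by analyticity where $F\neq0$, and by uniqueness for the Cauchy problem across the noncharacteristic lines $F=0$. The proof is complete.

For other potentials dust survives in a limit. Let $K$ be arbitrary, and let $V$ be any continuously differentiable potential with
\begin{equation}
\left(|V|+|V'|\right)e^{-2\gamma\phi}\to0\qquad\text{as }\phi\to+\infty .\label{growth}
\end{equation}
Use the coordinates with $w=0$, in which $a^{3}=\frac34uv=\frac34u^{2}e^{-2\gamma\phi}$. Fix $k>0$ and $0<u_1<u_2<\pi/(\sqrt2k)$. Let $\varepsilon(v)$ be the supremum of $|P|+|P_u|+|vP_v|$ over $[u_1,u_2]\times(0,v]$. By (\ref{growth}), $\varepsilon(v)\to0$ as $v\to0$. With the invariant solution $\Psi_*=e^{-ikT}\cos kX$ of (\ref{solA}), define $\Psi$ by
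\begin{equation}
\Psi(u,v)=\Psi_*(u,v)-\int_{u_1}^{u}\!\int_0^{v}P\Psi\,dv'\,du' .\label{volterra}
\end{equation}
Since $P$ is bounded on the rectangle of integration, Picard iteration converges, and $\Psi$ is an exact solution of the WdW equation.

Differentiating (\ref{volterra}) we see that, for $u_1\leq u\leq u_2$, the difference $\chi=\Psi-\Psi_*$ obeys
\begin{equation}
\chi,\ \chi_u,\ \chi_{uu}=O(v\varepsilon),\qquad\chi_v,\ \chi_{uv},\ v\chi_{vv}=O(\varepsilon).
\end{equation}
For small $v$ the function $\Psi_*$ is bounded away from zero. The identity $Q=\operatorname{Im}(\Psi_u/\Psi)\operatorname{Im}(\Psi_v/\Psi)-P$ then shows that $Q-k^{2}/2$, $uQ_u$ and $vQ_v$ are all $O(\varepsilon)$. Therefore
\begin{equation}
\rho_Q=\frac{k^{2}}{2a^{3}}\left[1+O(\varepsilon)\right],\qquad\frac{\Pi_Q}{\rho_Q}=O(\varepsilon),\qquad\frac{Q_\phi}{Q}=O(\varepsilon).\label{asym}
\end{equation}
The velocities $\dot u=-S_v$ and $\dot v=-S_u$ both equal $k/\sqrt2+O(\varepsilon)$. An open family of trajectories thus leaves the singularity $v=0$ through this region. Along them the dust dominates the potential and the curvature, though not the kinetic energy of the field. For $V=V_0e^{-\lambda\phi}$ with $\lambda\geq0$ and $K=0$, the relative error is $\varepsilon=O(a^{3+\sqrt6\lambda})$.

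We have determined when the quantum potential of scalar field cosmology is exactly dust. Lie invariance, which was the starting assumption of \cite{source}, is a consequence of this requirement, and the mass and the frequency always satisfy $|m|=k^{2}/2$. For a free field the frequency is arbitrary. For a nonzero potential only $|m|=\omega/4$ and $|m|=3\omega/4$ occur, and in a flat universe dust is the only exact fluid with $-1<w<1$. No wavefunction gives exact dust for an exponential potential. No nonnegative analytic potential other than zero gives exact dust of positive density, so the dust law of \cite{badal} cannot hold exactly on an open set. The asymptotic law (\ref{asym}), by contrast, is realized with any positive mass for every potential which satisfies (\ref{growth}).

The classification is local, so boundary or normalizability conditions can only remove solutions from the list. It refers to the ordering (\ref{wdw}). Other orderings, and fluids other than dust in a curved universe, are not covered here.

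\end{document}
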